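\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Cyclotomic PCF polynomials]{An elementary proof of finiteness for post-critically finite polynomials over cyclotomic closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingram and Mello showed that the cyclotomic closure of a number field contains the coefficients of only finitely many monic, centred, post-critically finite polynomials of each degree $d\geq 2$. We give a short and effective proof. Beyond basic algebraic number theory, it uses only the Nullstellensatz, the Riemann--Hurwitz formula, and Dirichlet's box principle.
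\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call a polynomial \emph{post-critically finite (PCF)} when all of its critical points are preperiodic. After an affine change of variables, a complex polynomial of degree $d\geq 2$ becomes \emph{monic and centred}, that is, of the form
\[f_a(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_0,\qquad a=(a_0,\dots,a_{d-2}).\]
Ingram~\cite{Ingram} proved that only finitely many PCF polynomials of this form are defined over a given number field $K$. By analogy with Ribet's theorem~\cite{Ribet} on torsion points of abelian varieties, one may ask for the same over $\Kcyc=\bigcup_N K(\mu_N)$, where $\mu_N$ is the group of $N$th roots of unity. This was recently established by Ingram and Mello~\cite{IM}, and our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
For every number field $K$ and every $d\geq 2$, the set of monic centred PCF polynomials of degree $d$ in $\Kcyc[z]$ is finite. All of them are defined over $K(\mu_{N_0})$, for an integer $N_0$ which can be computed from $K$ and $d$.
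\end{theorem}

The first assertion is \cite[Theorem~1]{IM}. The second is a by-product of our argument, and appears to be new.

The proof in~\cite{IM} combines Loxton's theorem on cyclotomic integers~\cite{Loxton}, as extended by Dvornicich and Zannier~\cite{DZ}, with Laurent's theorem on torsion points~\cite{Laurent} and with results of Branner--Hubbard~\cite{BH} and Dujardin--Favre~\cite{DF} in complex dynamics. These enter an induction over families parametrized by tori of all dimensions. Independently, Zhang~\cite{Zhang} proved a stronger finiteness theorem, over the maximal abelian extension of $K$, using equidistribution of small points and the classification of invariant subvarieties of split polynomial maps. The same paper sketches a derivation of the cyclotomic case from Thurston rigidity and a theorem of Ji, Xie, and Zhang~\cite{JXZ}. For $K=\QQ$ and the family $z^d+c$, Sano~\cite{Sano} has listed the PCF parameters explicitly.

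We take from~\cite{IM} its central observation: the differences $f^n(c)-f^m(c)$ along a critical orbit vanish to high order at a parameter where $c$ is periodic, while a Laurent polynomial with few terms cannot. To keep track of these differences, write
\begin{equation}\label{eq:W}
\prod_{f_a'(c)=0}\Big(X-\big(f_a^n(c)-f_a^m(c)\big)\Big)=X^{d-1}+w_{d-2}X^{d-2}+\cdots+w_0,
\end{equation}
where $f^n$ denotes the $n$th iterate and critical points are counted with multiplicity, and put $W_{n,m}(a)=(w_0,\dots,w_{d-2})$. By the theorem on symmetric functions, $W_{n,m}$ is a polynomial map with rational coefficients.

The simplification comes from treating one PCF polynomial $f_a$, and one prime, at a time. Let $N$ be least such that $f_a$ is defined over $K(\mu_N)$, and let $q$ be a prime power exactly dividing $N$. The coordinates of $a$ and $W_{n,m}(a)$ are bounded (Section~\ref{sec:bounds}), so by Parseval's identity they are polynomials with few terms in a $q$th root of unity (Section~\ref{sec:short}). If $q$ were large, the box principle would turn these expressions into a non-constant tuple $A(t)$ of Laurent polynomials in one variable, passing through Galois conjugates of $a$, for which $W_{n,m}(A(t))$ has few terms (Section~\ref{sec:proof}). The Riemann--Hurwitz formula rules this out, for a pair $(n,m)$ which does not depend on $A$ (Section~\ref{sec:super}). Because $(n,m)$ is fixed in advance, no induction on families is needed. None of the results cited above is assumed.

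Throughout, $d\geq 2$ is fixed and $K\subseteq\Qbar\subseteq\CC$.

\section{Adelic bounds for critical orbits}\label{sec:bounds}

A single inequality will serve over both number fields and function fields. Its proof is a version of the Nullstellensatz argument in~\cite{Ingram}.

\begin{lemma}\label{lem:escape}
Let $F\supseteq\QQ$ be an algebraically closed field, with an absolute value whose restriction to $\QQ$ is the usual, a $p$-adic, or the trivial one. There is a $C\geq 1$, depending only on $d$ and this restriction, such that
\[|z|^d\leq C\max\Big\{|f(z)|,\ \max_{f'(c)=0}|f(c)|\Big\}\]
for all $z\in F$ and all monic centred $f$ of degree $d$ over $F$. We may take $C=1$ when the restriction is trivial, and for all but finitely many $p$.
\end{lemma}

\begin{proof}
Let $g(X)=\prod_{i=1}^d(X-z_i)$ with $\sum z_i=0$. For $1\leq k\leq d-1$, the $k$th elementary symmetric function $s_k$ of the critical values of $g$ is a form of degree $kd$ in the $z_i$, with rational coefficients. If all $s_k$ vanish, then every root of $g'$ is a root of $g$. But when $g$ has $e$ distinct roots, these account for just $d-e$ roots of $g'$, counted with multiplicity. So $e=1$, and all $z_i$ are zero. The Nullstellensatz now gives identities
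\[z_i^\nu=\sum_{k=1}^{d-1} G_{i,k}\,s_k\qquad\text{on the hyperplane }z_1+\cdots+z_d=0,\]
with $\nu\geq d^2$ and with $G_{i,k}$ a form over $\QQ$ of degree $\nu-kd$. Let $\rho=\max|z_i|$, and let $\lambda$ be the largest absolute value of a critical value of $g$. Then $\rho^\nu\leq C'\rho^{\nu-kd}\lambda^k$ for some $k$ and a constant $C'\geq1$, whence $\rho^d\leq C'\lambda$.

Apply this to $g(X)=f(X)-f(z)$, which has $z$ as a root and has critical values $f(c)-f(z)$. We obtain the inequality with $C=2C'$. If the absolute value is non-archimedean and is at most $1$ on the coefficients of the $G_{i,k}$, we obtain it with $C=1$.
\end{proof}

Say that $S\subseteq\Qbar$ is \emph{bounded} if its elements have a common denominator and their complex conjugates lie in a fixed disc. Equivalently, for each place $v$ of $\QQ$ there is an $M_v$, equal to $1$ for all but finitely many $v$, such that every extension of $|\cdot|_v$ to $\Qbar$ is at most $M_v$ on $S$. Sums and products of two bounded sets are bounded, and a bounded set has only finitely many elements in any one number field.

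\begin{proposition}\label{prop:bounded}
There is a bounded set $S$, depending only on $d$, which contains the coordinates of $a$ and of $W_{n,m}(a)$ for every PCF polynomial $f_a\in\Qbar[z]$ and all $n,m\geq 0$.
\end{proposition}

\begin{proof}
Fix an extension of some $|\cdot|_v$ to $\Qbar$, and let $\rho$ be the largest absolute value of a point in the (finite) critical orbits of $f_a$. Lemma~\ref{lem:escape} at that point gives $\rho^d\leq C\rho$, so $\rho\leq C$. At a root $z$ of $f_a$ it then gives $|z|^d\leq C^2$, so $|z|\leq C$. Thus all roots and all points of critical orbits lie in one bounded set. The coordinates in question are, up to sign, elementary symmetric functions of at most $d$ such numbers or differences of such numbers.
\end{proof}

\section{Short sums of roots of unity}\label{sec:short}

In place of Loxton's theorem we use the following much easier fact, which involves only one prime and places no restriction on the size of the coefficients. The mean-square computation goes back to Cassels~\cite{Cassels}.

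\begin{lemma}\label{lem:short}
For each bounded set $S$ there is an integer $T=T(S,K)\geq 1$ with the following property. Let $q>1$ be a power of a prime $p$, with $q\mid N$ and $p\nmid N/q$, and let $\zeta$ generate $\mu_q$. Then every $\alpha\in S\cap K(\mu_N)$ is a sum of at most $T$ terms $\beta\zeta^e$, with $\beta\in K(\mu_{N/q})$ and $e\in\ZZ$.
\end{lemma}

\begin{proof}
Fix a basis of $K/\QQ$. Some subset $\{\omega_j\}$ of it is a basis of $K(\mu_N)/\QQ(\mu_N)$, and we write $\alpha=\sum\alpha_j\omega_j$ accordingly. The $\alpha_j$ solve the linear system $\sigma(\alpha)=\sum\alpha_j\sigma(\omega_j)$, where $\sigma$ runs over the embeddings of $K(\mu_N)$ fixing $\QQ(\mu_N)$. The matrix of this system is invertible, and belongs to a finite set depending only on $K$. So the $\alpha_j$ lie in a bounded set depending only on $S$ and $K$. After clearing a denominator, it therefore suffices to treat $\alpha\in\ZZ[\mu_N]$ with all conjugates of modulus at most some fixed $M$.

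Write $\alpha=\sum_{i\in\ZZ/q\ZZ}\beta_i\zeta^i$ with $\beta_i\in\ZZ[\mu_{N/q}]$, and let $i\sim j$ mean $i\equiv j\pmod{q/p}$. Each equivalence class has $p$ elements, over which the $\zeta^i$ sum to zero. Subtracting a constant from the $\beta_i$ on each class, we may thus assume that no value occurs more often in that class than $0$ does. If a class then has $x$ non-zero entries, each of its $p$ entries differs from at least $x$ others. So if $s$ of the $\beta_i$ are non-zero in all, there are at least $ps$ ordered pairs $i\sim j$ with $\beta_i\neq\beta_j$.

For any complex numbers $z_i$, orthogonality of characters on $\mu_q$ and on $\mu_{q/p}$ gives
\[\sum_{\eta\in\mu_q\setminus\mu_{q/p}}\Big|\sum_i z_i\eta^i\Big|^2=q\sum_i|z_i|^2-\frac qp\sum_{i\sim j}z_i\overline{z_j}=\frac{q}{2p}\sum_{i\sim j}|z_i-z_j|^2.\]
Take $z_i=\tau(\beta_i)$ for an embedding $\tau$ of $\QQ(\mu_{N/q})$. Since $q$ and $N/q$ are coprime, each inner sum on the left is a conjugate of $\alpha$, and so
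\[\sum_{i\sim j}|\tau(\beta_i-\beta_j)|^2\leq 2pM^2.\]
Now average over $\tau$. A non-zero algebraic integer has norm of modulus at least $1$, so by the inequality of arithmetic and geometric means, each pair with $\beta_i\neq\beta_j$ contributes at least $1$. Hence $s\leq 2M^2$.
\end{proof}

\section{Super-attracting parameters of bounded period}\label{sec:super}

We now show that $W_{n,m}$ has many terms along any non-constant family. The first part of the proof makes a critical point periodic by means of the $abc$ inequality for function fields, in its Riemann--Hurwitz form; see~\cite{GNT, Doyle} for related uses of that inequality. The last two paragraphs follow Ingram and Mello~\cite{IM}.

\begin{proposition}\label{prop:terms}
There is an integer $r\geq 1$, depending only on $d$, such that for every non-constant $A\in\CC[t^{\pm1}]^{d-1}$ and every $T\geq 1$, some coordinate of $W_{rT,r(T-1)}(A)$ has more than $T$ non-zero terms.
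\end{proposition}

\begin{proof}
Put $f=f_A$, and let $H\geq 1$ be the largest modulus of an exponent occurring in $A$. Replacing $t$ by $1/t$ if necessary, we assume that some coordinate $A_\ell$ has a pole of order $H$ at $\infty$. Implied constants depend only on $d$.

\emph{A cover of the parameter space.} Let $x_1,\dots,x_{d^2-1}$ be the roots of $(f^2)'(z)=f'(z)f'(f(z))$, namely the critical points of $f$ and their preimages. They are integral over $\CC[t^{\pm1}]$. Let $Y$ be the compact Riemann surface with function field $\CC(t,x_1,\dots,x_{d^2-1})$, a Galois cover of the $t$-line of degree $O(1)$. Let $\Delta$ be the lowest non-zero coefficient of $\prod_{i,j}(X-x_i+x_j)$, which up to sign is the product of the non-zero differences $x_i-x_j$. It is a polynomial of degree $O(1)$ in the coordinates of $A$, and so has $O(H)$ zeros in $\CC^\times$.

Let $U\subseteq Y$ be the set on which $t\neq0,\infty$ and $\Delta\neq 0$. The $x_i$ are holomorphic on $U$, and distinct ones take distinct values at every point of $U$. No non-trivial element of the Galois group can therefore fix a point of $U$, so $t$ is unramified on $U$, and the Euler characteristic $\chi(U)$ is $O(H)$. If a non-constant meromorphic function $\psi$ on $Y$ omits $0$, $1$, and $\infty$ on $U$, then Riemann--Hurwitz gives
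\[-\chi(Y)\geq-2\deg\psi+\big(3\deg\psi-\#(Y\setminus U)\big),\]
that is,
\begin{equation}\label{eq:RH}
\deg\psi\leq-\chi(U)=O(H).
\end{equation}

\emph{A periodic specialization.} Choose $y_\infty\in Y$ above $t=\infty$, and extend the absolute value $|\cdot|=2^{-\ord_{y_\infty}(\cdot)}$ to an algebraic closure of $\CC(Y)$. Lemma~\ref{lem:escape} holds for it with $C=1$. Choose a critical point $c$ for which $\rho=|f(c)|$ is largest, choose $b$ with $f(b)=c$, and write $c_k=f^k(c)$. The roots of $f$ satisfy $|z|^d\leq\rho$, so $2^H\leq|A_\ell|\leq\rho^{(d-\ell)/d}$, and hence $\rho\geq 2^H$. The lemma also gives $|c|^d\leq\rho$, then $|b|^d\leq\rho$, and finally $|f(z)|\geq|z|^d$ whenever $|z|\geq\rho$. Thus $|c_k|\geq\rho^{d^{k-1}}$ for $k\geq1$. In particular the $c_k$ are distinct, $b\neq c$, and
\[\psi=\frac{c_k-c}{b-c}\]
has a pole of order at least $(d^{k-1}-1)H$ at $y_\infty$. For a suitable $k\geq 2$ depending only on $d$, this is incompatible with~\eqref{eq:RH}. Since $b$ and $c$ are among the $x_i$, the function $\psi$ has no pole on $U$, so it takes the value $0$ or $1$ at some $y\in U$. Then $c_k(y)=c(y)$ or $c_{k+1}(y)=c(y)$, and in both cases $c_r(y)=c(y)$ for $r=k(k+1)$.

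\emph{A zero of high order.} Put $u_j=c_{r(j+1)}-c_{rj}\neq 0$. Then $u_0(y)=0$, and
\[u_{j+1}=u_j\,G(c_{r(j+1)},c_{rj}),\qquad\text{where } G(X,Z)=\frac{f^r(X)-f^r(Z)}{X-Z}\in\CC[t^{\pm1}][X,Z].\]
At $y$, the second factor takes the same value as $G(c,c)=(f^r)'(c)=0$. Hence $\ord_y(u_{T-1})\geq T$. Take $a=A$ and $(n,m)=(rT,r(T-1))$ in~\eqref{eq:W}, and let $w$ be the lowest non-zero coefficient. Up to sign, $w$ is the product of the non-zero roots of~\eqref{eq:W}. These are holomorphic at $y$, and $u_{T-1}$ is one of them. Since $t$ is unramified at $y$, we see that $w$ is a non-zero coordinate of $W_{n,m}(A)$ vanishing to order at least $T$ at $t_0=t(y)\in\CC^\times$.

\emph{Haj\'os' lemma.} Write $w=\sum_{j=1}^s\gamma_jt^{e_j}$, with distinct $e_j$ and non-zero $\gamma_j$. If $s\leq T$, then applying $(t\frac{d}{dt})^i$ gives $\sum_j e_j^i\gamma_jt_0^{e_j}=0$ for $0\leq i<s$. This is impossible, as the Vandermonde matrix $(e_j^i)$ is invertible.
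\end{proof}

\section{Interpolating Galois conjugates}\label{sec:proof}

It remains to build a family out of a single polynomial. Shrinking exponents by the box principle, as we do here, is a familiar device in additive number theory~\cite{BLR} and in the study of torsion points (see, for instance,~\cite{DH}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S$ from Proposition~\ref{prop:bounded}, $T=T(S,K)$ from Lemma~\ref{lem:short}, and $r$ from Proposition~\ref{prop:terms}. Put $W=W_{rT,r(T-1)}$, let $D\geq 1$ bound the total degrees of its coordinates, and set $\kappa=[K:\QQ]$ and $Q=5\kappa D$. These depend only on $K$ and $d$.

Let $f_a\in\Kcyc[z]$ be PCF, and let $N$ be least such that $a$ is defined over $L=K(\mu_N)$. Let $q>1$ be a prime power exactly dividing $N$. We claim that
\begin{equation}\label{eq:claim}
q\leq Q^{2dT}.
\end{equation}

Let $\zeta$ generate $\mu_q$. By Lemma~\ref{lem:short}, we may write each coordinate of $a$ and of $W(a)$ as a sum of at most $T$ terms $\beta\zeta^e$ with $\beta\in K(\mu_{N/q})$. Fewer than $2dT$ exponents $e$ occur in all. Dirichlet's theorem on simultaneous approximation, applied to the numbers $e/q$, gives an integer $1\leq h\leq Q^{2dT}$ and, for each $e$, an integer $e'$ with
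\[e'\equiv he\pmod q\qquad\text{and}\qquad|e'|\leq q/Q.\]
Replace every term $\beta\zeta^e$ by $\beta\zeta^et^{e'}$. This turns $a$ and $W(a)$ into tuples $A(t)$ and $B(t)$ of Laurent polynomials, each having at most $T$ terms, and $A(1)=a$.

Let $g=\gcd(h,q)$ and $L'=K(\mu_{Ng/q})$. Each $\sigma\in\Gal(L/L')$ fixes all of the coefficients $\beta$. It also fixes $\zeta^{q/g}$, so $\sigma(\zeta)/\zeta\in\mu_{q/g}$, and there are exactly $g$ elements $\xi\in\mu_q$ with $\sigma(\zeta)=\zeta\xi^h$. For such $\xi$ we have $\beta\zeta^e\xi^{e'}=\sigma(\beta\zeta^e)$, and therefore
\begin{equation}\label{eq:conj}
A(\xi)=\sigma(a)\qquad\text{and}\qquad B(\xi)=\sigma(W(a))=W(A(\xi)).
\end{equation}
As $\sigma$ is determined by $\sigma(\zeta)$, the number of points $\xi$ obtained in this way is
\[g\,[L:L']\geq\frac{g\,\varphi(N)}{\kappa\,\varphi(Ng/q)}=\frac{g\,\varphi(q)}{\kappa\,\varphi(g)}\geq\frac{q}{2\kappa},\]
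where $\varphi$ is Euler's function. On the other hand, the exponents in $B-W(A)$ have modulus at most $Dq/Q=q/(5\kappa)$, so a non-zero coordinate of it would have at most $2q/(5\kappa)<q/(2\kappa)$ roots in $\CC^\times$. It follows that $W(A)=B$ identically.

Every coordinate of $W(A)$ thus has at most $T$ terms, and Proposition~\ref{prop:terms} shows that $A$ is constant. By~\eqref{eq:conj}, we have $\sigma(a)=A(1)=a$ for all $\sigma\in\Gal(L/L')$, so $a$ is defined over $L'$. The minimality of $N$ forces $g=q$. Hence $q\leq h$, which proves~\eqref{eq:claim}.

By~\eqref{eq:claim}, $N$ divides $N_0=(Q^{2dT})!$. The coefficients of $f_a$ therefore lie in the finite set $S\cap K(\mu_{N_0})$. Finally, the identities in the proof of Lemma~\ref{lem:escape} can be found by linear algebra, and all of our constants are obtained explicitly from these, from $d$, and from a basis of $K$. So $N_0$ is computable.
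\end{proof}

\end{document}
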